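\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\noproof}{\hfill\qed}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

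\begin{document}

\title[Groups or Lie algebras]{Representable representations: \\ groups or Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Representations on a vector space $X$ are classified by $\GL(X)$ in the case of groups, and by $\gl(X)$ in the case of Lie algebras. We show that these are the only two possibilities in a large class of varieties, whose operations need be neither linear nor associative. Consider a semi-abelian variety with finitely many operations and central scalars, in which representations (Beck modules) are representable---for instance, because it is action representable. We prove that over an algebraically closed field, either all representations are trivial, or the representing object is $\gl(X)$ and the operations act by (restricted) Lie polynomials, or it is $\GL(X)$ and they act by group words. The last two cases correspond to the two connected affine algebraic groups of dimension one. We deduce a categorical characterisation of associativity: amongst the non-abelian varieties of loops generated by supernilpotent loops, the variety of groups is the only action representable one.
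\end{abstract}

\maketitle

\section*{Introduction}

A representation of a group $B$ on a vector space $X$ is a morphism $B\to\GL(X)$, and a representation of a Lie algebra $B$ is a morphism $B\to\gl(X)$. In either case, a single object of the category controls all representations on $X$. Representations make sense in any variety of algebras, as \emph{Beck modules}~\cite{Beck}. So one may wonder which other algebraic structures have a general linear object of their own.

This question belongs to the theory of \emph{action representability}, due to Borceux, Janelidze and Kelly~\cite{BJK}, whose basic examples are groups, Lie algebras and Boolean rings; see~\cite{Survey} for a recent account. García-Martínez, Tsishyn, Van der Linden and Vienne~\cite{GTVV} isolated the weaker condition of having \emph{representable representations}. By means of a Gröbner basis computation they showed that, amongst varieties of algebras with one bilinear multiplication over an infinite field, it singles out the abelian, the Lie and the quasi-Lie algebras. Mancini~\cite{Mancini} has since classified the action representable operadic varieties with several bilinear multiplications, for certain symmetry types. These results start from a vector space with multilinear operations, so that groups, the first example of the theory, are out of their reach. The final question of~\cite{GTVV} asks what happens beyond that setting. Likewise, after characterising Lie algebras through algebraic exponentiation, the authors of~\cite[Section~8]{GV} asked for a ``cartesian'' version of their result, in which groups would take the place of Lie algebras.

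Here we work in an arbitrary semi-abelian variety $\V$. Its abelian objects are the modules over a ring $R$ of \emph{scalars}. We assume that $R$ commutes with all representations, as it automatically does when $R=\Z$, and we impose a finiteness condition which holds when $\V$ has finitely many operations. Our main result, Theorem~\ref{Main}, says that if $\V$ has representable representations, then over each algebraically closed field \emph{its representation theory is trivial, that of Lie algebras, or that of groups}. This is the list of basic examples above. If $R=\Z$ and the third case occurs over one field, then the representations of any algebra $B$ of $\V$ are precisely the modules over a group $\Gamma(B)$.

The hypothesis of~\cite{GTVV} that the field is infinite guarantees that $\V$ is generated by its nilpotent members. If we assume this, and if $\V$ has a loop operation, then we can go on to identify $\V$ itself (Theorem~\ref{Identification}). In particular, we find that \emph{groups form the only non-abelian variety of loops which is generated by nilpotent loops and has representable representations} (Theorem~\ref{Loops}). Nilpotency is meant in the sense of higher commutators; for loops it is known as \emph{supernilpotency}. This is a cartesian version of the theorem of~\cite{GTVV}: representability forces associativity, just as it forces the Jacobi identity.

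The method is to let the representing object vary. It extends to a functor on associative rings, which is a non-commutative analogue of an affine group scheme. We show that this functor has dimension at most one, and that it is governed by an ordinary algebraic group. The additive group then leads to Lie algebras, and the multiplicative group leads to groups. No computer calculations are used.

\subsection*{Overview of the text}
In Section~\ref{Prelim} we express representability of representations as the existence of a right adjoint $G$ to the enveloping ring functor. Section~\ref{Rigidity} contains a Magnus theorem, valid in every semi-abelian variety with representable representations, and a rigidity principle which follows from it. In Section~\ref{Symmetry} we formulate the symmetry of second derivatives. This yields a solution of the pentagon equation, from which we deduce in Section~\ref{Bracket} that $G$ has dimension at most one. In Section~\ref{Dichotomy} we determine $G$. Section~\ref{Identities} passes from representations to identities. The main theorems are collected in Section~\ref{Conclusion}, along with some questions.

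\section{Preliminaries}\label{Prelim}

\subsection{Semi-abelian varieties}
Throughout, $\V$ is a variety of universal algebras which is a semi-abelian category~\cite{JMT}. By~\cite{BJ03}, this means that $\V$ has exactly one constant term $0$, and terms $\alpha_1,\dots,\alpha_m,\theta$ such that
\[
\alpha_i(x,x)=0,\qquad \theta(\alpha_1(x,y),\dots,\alpha_m(x,y),y)=x.
\]
The term $p(x,y,z)=\theta(\alpha_1(x,y),\dots,\alpha_m(x,y),z)$ satisfies $p(x,y,y)=x$ and $p(x,x,z)=z$. We identify terms in $n$ variables with elements of the free algebra~$F_n$. A \defn{loop operation} consists of terms $x\cdot y$, $x\backslash y$ and $x/y$ which make each algebra of $\V$ into a loop with unit $0$. Varieties of groups, loops, rings, skew braces and non-associative algebras all have one.

\subsection{Enveloping rings}\label{Enveloping}
A \defn{representation} of $B\in\V$ is an abelian group object $E\to B$ of the slice category over $B$. The addition in the fibre $X_b$ over $b\in B$ is $p(v,0_b,v')$. Hence being a representation is a property of a split epimorphism, and any morphism of split epimorphisms between representations is additive.

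Each operation of $E$ is a sum of additive maps between fibres, its \emph{partial derivatives}. The identities of $\V$ impose additive relations on these, so that representations are the modules over a ringoid whose objects are the elements of $B$. The maps $v\mapsto(\alpha_i(v,0_b))_i$ and $\theta(-,0_b)$ exhibit
\begin{equation}\label{retract}
X_b\ \text{ as a natural retract of }\ (X_0)^m.
\end{equation}
Thus the small projective object which represents the kernel $X=X_0$ is a generator. By Morita theory, taking kernels identifies the representations of $B$ with the left modules over a ring $U(B)$, the \defn{enveloping ring}. We write $E=X\rtimes B$, and call $X$ a $B$-module. Pulling back corresponds to restriction of scalars.

The abelian objects of $\V$ are the modules over the \defn{ring of scalars} $R=U(0)$. Each $U(B)$ is an $R$-ring, that is, a ring with a morphism from $R$. It has an augmentation $U(B)\to R$ with kernel $I(B)$. A representation is \defn{trivial} when $I(B)$ acts as zero, in which case $X\rtimes B=X\times B$.

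A term $w(\bar x,y)\in F_{n+1}$ with $w(\bar x,0)=0$ has a \defn{derivative} $\partial w\in U(F_n)$, which acts on any $F_n$-module by $v\mapsto w(\bar x,v)$.

\begin{lemma}\label{Derivative}
Every element of $U(F_n)$ is a derivative. If $\partial w=0$, then $w=r(\bar x,y,y)$ for a term $r$ such that $r(\bar x,y,0)=r(\bar x,0,z)=0$.
\end{lemma}
\begin{proof}
The free $F_n$-module of rank one is the abelianisation of the object $E=(F_{n+1}\to F_n)$ in the semi-abelian category of split epimorphisms over $F_n$. This is the quotient of $E$ by the image, under the codiagonal, of the kernel of $E+E\to E\times E$; see~\cite{MM}. Here $E+E$ is $F_{n+2}\to F_n$, and the kernel consists of the terms $r$ in the statement.
\end{proof}

\subsection{Representability}
Following~\cite{GTVV}, we say that $\V$ has \defn{representable representations} when for each abelian object $X$, the functor $\Rep(-,X)$ of module structures on $X$ is representable. Every action representable variety has this property. Indeed, such a variety satisfies the \emph{Smith is Huq} condition~\cite{BJ09}, so that all its actions on abelian objects are representations~\cite{HVdL}.

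\begin{proposition}\label{Adjoint}
The variety $\V$ has representable representations if and only if the functor $U$ from $\V$ to $R$-rings has a right adjoint $G$.
\end{proposition}
\begin{proof}
Since $\Rep(B,X)=\Hom(U(B),\End_\Z(X))$, a right adjoint provides the representing object $G(\End_\Z(X))$.

Conversely, suppose that each $\Rep(-,X)$ sends colimits to limits. Then restriction along $f\colon\operatorname{colim}U(B_i)\to U(\operatorname{colim}B_i)$ is bijective on the module structures carried by any abelian group. It is also full. To see this, conjugate the module structure of $Y\oplus Z$ by the unipotent automorphism associated with a map $Y\to Z$ which is linear after restriction; the restricted structure does not change, so neither does the given one. Thus restriction is an isomorphism of categories over abelian groups, and $f$ is an isomorphism. Being cocontinuous, $U$ has a right adjoint.
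\end{proof}

\emph{From now on, $\V$ has representable representations.} We put
\[
A=U(F_1),\qquad I=I(F_1),\qquad M=I/I^2.
\]
Then $U(F_n)$ is the coproduct $A^{*n}$ of $R$-rings. The elements of $G(S)$ are the morphisms $A\to S$, and its zero is given by the augmentation. A term $w\in F_n$ operates on $G(S)$ through a morphism $w^*\colon A\to A^{*n}$.

\subsection{The adjoint module}
For an $R$-ring $S$ and an $S$-bimodule $N$, the split square-zero extension $S\ltimes N\to S$ is an abelian group object over $S$. Hence $G(S\ltimes N)\to G(S)$ is a representation. Its kernel
\[
\Ad N=\Hom_{R\text{-}R}(M,N)
\]
is a $G(S)$-module, naturally in $(S,N)$. When $S=U(B)$, we view it as a $B$-module via the unit of the adjunction.

\subsection{Two hypotheses}
We say that $\V$ has \defn{central scalars} when $R$ is central in each $U(B)$. This holds whenever $R$ is a quotient of $\Z$, so for all varieties of groups, loops, rings or skew braces. It also holds for algebras over a field whose operations are multilinear of arity at least two. We say that $\V$ is of \defn{finite type} when $M$ is a finitely generated $R$-module; see Lemma~\ref{Finite}.

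If the scalars are central and $R\to k$ is a morphism to a field, then a \defn{$k$-linear representation} of $B$ is a module over $k\otimes_RU(B)$.

\section{Residual nilpotence and rigidity}\label{Rigidity}

Consider either the category of $R$-rings or that of associative algebras over a field~$k$. By a \defn{$\V$-scheme} we mean a functor $H$ from this category to $\V$ whose underlying set-valued functor is represented by a ring $A_H$. Functors of this kind are studied in~\cite{BH}. The zero of $H$ is an augmentation of $A_H$; we write $I_H$ for its kernel, and $M_H=I_H/I_H^2$. For instance, $G^n$ is a $\V$-scheme, represented by $U(F_n)$.

For groups, the last statement of the next theorem is a classical result of Magnus and Fox. The proof borrows the rotation used for Whitehead's lemma in algebraic $K$-theory.

\begin{theorem}\label{Magnus}
Every $\V$-scheme $H$ satisfies $\bigcap_dI_H^d=0$. In particular, the augmentation ideal of $U(F_n)$ is residually nilpotent.
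\end{theorem}
\begin{proof}
Let $S=A_H$, and let $g\in H(S)$ be the identity. Write $a=\diag(g,0)$ for the image of $(g,0)\in H(S\times S)$ in $H(\mathrm{M}_2(S[s]))$. Conjugation by
\[
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-s&1\end{pmatrix}
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\]
is an automorphism of $\mathrm{M}_2(S[s])$ which fixes the scalars. It sends $a$ to an element $b$ which specialises to $\diag(g,0)$ at $s=0$ and to $\diag(0,g)$ at $s=1$. Put $h=p(a,b,0)$.

At $s=0$ the element $h$ becomes zero. So the ring morphism $h$ maps $I_H$ into $s\,\mathrm{M}_2(S[s])$, and therefore kills $\bigcap_dI_H^d$. At $s=1$ it becomes $\diag(g,p(0,g,0))$. Hence the identity $g$ kills $\bigcap_dI_H^d$ as well.
\end{proof}

The next lemma is a variant of a known property of cogroups~\cite{Berstein,BH,Fresse}.

\begin{lemma}\label{Free}
For a $\V$-scheme $H$ over a field, the canonical surjections $M_H^{\otimes d}\to I_H^d/I_H^{d+1}$ are bijective.
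\end{lemma}
\begin{proof}
Take $w=p(x_1,0,p(x_2,0,\dots,x_d))$, which reduces to $x_i$ when the other variables are $0$. For $a\in I_H$, the element $w^*(a)$ of $A_H^{*d}$ is then the sum of the $d$ copies of $a$, modulo the square of the augmentation ideal. Project onto the graded algebra $(A_H/I_H^2)^{*d}$, and take the component of the words which use the factors $1,\dots,d$ once each, in this order. The resulting map $A_H\to M_H^{\otimes d}$ kills $I_H^{d+1}$, and sends a product of $d$ elements of $I_H$ to the tensor product of their classes.
\end{proof}

\begin{proposition}\label{Rigid}
Two morphisms $f,f'\colon H\to H'$ of $\V$-schemes over a field are equal as soon as they induce the same map $M_{H'}\to M_H$.
\end{proposition}
\begin{proof}
Their equaliser is a $\V$-scheme, represented by $A_H/J$ for an ideal $J\subseteq I_H^2$. By Lemma~\ref{Free}, the map $A_H\to A_H/J$ is bijective on associated graded algebras. So $J\subseteq\bigcap_dI_H^d=0$.
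\end{proof}

\section{The symmetry of second derivatives}\label{Symmetry}

So far we have only used that $G$ is a $\V$-scheme. Its universal property enters through the following analogue of a double vector bundle.

\subsection{Double modules}
A \defn{double module} is an algebra $E\in\V$ with commuting idempotent endomorphisms $e_1$, $e_2$ such that both split epimorphisms $E\to e_iE$ are representations. Exchanging $e_1$ and $e_2$ gives its \defn{transpose}. Put
\[
B=e_1e_2E,\quad X=e_1E\cap\ker e_2,\quad Y=e_2E\cap\ker e_1,\quad Z=\ker e_1\cap\ker e_2.
\]
The restriction $e_2^{-1}(B)\to B$ of $E\to e_2E$ is a representation, which $e_1$ splits as $X\oplus Z$. In particular $e_1E=X\rtimes B$. Similarly, $e_1^{-1}(B)=(Y\oplus Z)\rtimes B$ and $e_2E=Y\rtimes B$.

Thus $E\to e_1E$ is an $(X\rtimes B)$-module structure on $Y\oplus Z$. The subalgebra $e_2^{-1}(B)$ and the morphism $E\to e_1E\times_Be_2E$ show that $Z$ is a submodule with quotient $Y$, and that both are pulled back from $B$. Such a structure is a morphism of $R$-rings
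\[
U(X\rtimes B)\to U(B)\ltimes\Hom_\Z(Y,Z)
\]
over and under $U(B)$. By adjunction, it amounts to a morphism of $B$-modules
\[
f\colon X\to\Ad\Hom_\Z(Y,Z).
\]
We call $[x,y]_\mu=f(x)(\mu)(y)$, for $\mu\in M$, the \defn{bracket} of $E$.

The same adjunction describes morphisms. Given double modules $E$, $E'$, a morphism $B\to B'$ and module maps $X\to X'$, $Y\to Y'$, $Z\to Z'$ along it, these are induced by a morphism of double modules if and only if they preserve the bracket.

\begin{lemma}\label{Existence}
For $B$-modules $X$, $Y$ and $Z$, every morphism of $B$-modules $f\colon X\to\Ad\Hom_\Z(Y,Z)$ comes from a double module.
\end{lemma}
\begin{proof}
Write $S=U(B)$ and $N=\Hom_\Z(Y,Z)$. The map $f$ defines a representation $E=(Y\oplus Z)\rtimes(X\rtimes B)$, with a split epimorphism $E\to Y\rtimes B$. We must show that the latter is a representation as well.

For an $R$-ring $T$ and a $T$-module $W$, put $\widetilde G(T,W)=W\rtimes G(T)$. This functor on pairs is right adjoint to $B'\mapsto(U(B'),\Omega_{B'})$, where $\Omega_{B'}$ is the module representing sections. So it preserves limits. Now $(S\ltimes N,Y\oplus Z)\to(S,Y)$ is an abelian group object over $(S,Y)$, since the action $(s,n)(y,z)=(sy,sz+n(y))$ is additive in $(n,z)$. Hence $\widetilde G(S\ltimes N,Y\oplus Z)\to\widetilde G(S,Y)$ is a representation. The split epimorphism $E\to Y\rtimes B$ is the fibre product of this representation with $X\rtimes B\to B$ over $G(S\ltimes N)\to G(S)$. A limit of representations is a representation.
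\end{proof}

\emph{From now on, the scalars are central.}

\begin{proposition}\label{Sigma}
There is an $R$-linear involution $\sigma$ of $M$ such that the transpose of any double module has bracket $[y,x]'_\mu=[x,y]_{\sigma\mu}$. Consequently, if $f\colon X\to\Ad\Hom_\Z(Y,Z)$ is $B$-linear, then so is
\[
f'\colon Y\to\Ad\Hom_\Z(X,Z),\qquad f'(y)(\mu)(x)=f(x)(\sigma\mu)(y).
\]
Moreover, the $R$-module structure of the abelian object $\Ad N$ is that of $M$.
\end{proposition}
\begin{proof}
By the Yoneda lemma, $r\in R$ acts on $\Ad N$ through an endomorphism $\rho(r)$ of $M$. It is the one induced by $u^*$, for any unary term $u$ which acts as $r$ on abelian objects.

Every double module receives a morphism from the double module over $0$ with the same $X$, $Y$, $Z$ and bracket. This morphism is also one between the transposes, so we may assume that $B=0$. A bracket is then a tri-additive map such that
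\[
[x,y]_{r\mu}=r[x,y]_\mu=[x,ry]_\mu,\qquad [rx,y]_\mu=[x,y]_{\rho(r)\mu}.
\]
Take $X=Y=R$ and $Z=M$, with $[1,1]_\mu=\mu$, and define $\sigma\mu=[1,1]'_\mu$. This map is $R$-linear. Any choice of $x$ and $y$ in a double module over $0$ determines a morphism from this universal one, which gives the formula for the transposed bracket. Transposing twice shows that $\sigma^2=1$. Finally,
\[
\sigma(r\mu)=[1,r]'_\mu=[r,1]_{\sigma\mu}=\rho(r)\sigma\mu,
\]
so that $\rho(r)=r$. The claim about $f'$ follows from Lemma~\ref{Existence}.
\end{proof}

\begin{lemma}\label{Finite}
If $\V$ has finitely many basic operations, then it is of finite type. The same holds for algebras over a field with finitely many multilinear operations.
\end{lemma}
\begin{proof}
By the chain rule, an element of $A$ is a sum of composites of partial derivatives of basic operations. Insert the retraction~\eqref{retract} at each fibre. We see that $A$ is generated by $R$ and by the images, under morphisms $F_n\to F_1$, of the derivatives of the finitely many terms
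\[
\alpha_j\bigl(\omega(x_1,\dots,\theta(0,\dots,y,\dots,0,x_i),\dots,x_n),\ \omega(x_1,\dots,x_n)\bigr),
\]
where $\omega$ is basic. Each of these determines an element $(\mu_1,\dots,\mu_n)$ of $I(F_n)/I(F_n)^2=M^n$. Its images in $M$ have the form $\sum_i\rho(r_i)\mu_i=\sum_ir_i\mu_i$. So the $\mu_i$ generate $M$. For algebras over a field, take $\alpha_1=x-y$ and $\theta=x+y$; the scalar multiplications then contribute elements of $R$ only.
\end{proof}

\section{There is only one bracket}\label{Bracket}

\emph{From now on, $\V$ is of finite type.} We fix a morphism from $R$ to an algebraically closed field $k$, and restrict $G$ to $k$-algebras. Up to and including Lemma~\ref{Fox}, we write $A$, $I$ and $M$ for the objects obtained by applying $k\otimes_R-$. Thus $M$ is a finite-dimensional vector space.

For a bimodule $N$ over the $k$-algebra $A$, the space $\Ad N=\Hom_k(M,N)$ is an $A$-module, by the last part of Proposition~\ref{Sigma}. By the Yoneda lemma, $u\in A$ acts through a linear map $\delta(u)\colon M\to A\otimes M\otimes A$:
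\[
(u\varphi)(\nu)=\sum a\,\varphi(\beta)\,a'\qquad\text{if}\qquad\delta(u)(\nu)=\sum a\otimes\beta\otimes a'.
\]
Filter $A\otimes M\otimes A$ by the total $I$-adic order of the two outer factors. When $N$ is a trivial bimodule, $\Ad N$ is a trivial module. So $\delta(u)$ has order at least $1$ for $u\in I$, hence at least $d$ for $u\in I^d$. We obtain endomorphisms $\Phi$ and $\Psi$ of $M\otimes M$ such that, if $u\in I$ has class $\mu\in M$,
\begin{equation}\label{first order}
\delta(u)(\nu)\equiv\Phi(\nu\otimes\mu)\otimes1+1\otimes\Psi(\nu\otimes\mu)\qquad\text{modulo order $2$.}
\end{equation}
These play the part of the $\lambda/\mu$-rules of~\cite{GTVV}. Relations comparable to (b) below occur for operadic varieties in~\cite{Mancini}. We write $\sigma_1=\sigma\otimes1$ and $\sigma_2=1\otimes\sigma$, and $\tau$ for the flip of $M\otimes M$.

\begin{proposition}\label{Relations}
The following equalities hold:
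\begin{enumerate}
\item[(a)] $\Psi=\Phi\sigma_2$;
\item[(b)] $\sigma_2\Phi+\Phi\sigma_1\Psi=0$ and $\Psi\sigma_1\Psi=\sigma_1$;
\item[(c)] $\Phi_{23}\Phi_{12}\Phi_{23}=\tau_{23}\Phi_{13}\Phi_{12}$ on $M\otimes M\otimes M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the tensor algebra on three copies $M_0$, $M_1$, $M_2$ of $M$, modulo the words in which an index is repeated. Write $\iota_i\colon M\to S$ for the inclusions. For linear maps $\varphi,\psi\colon M\to S$, put $(\varphi\cdot\psi)(\alpha\otimes\beta)=\varphi(\alpha)\psi(\beta)$ and
\[
\{\varphi,\psi\}_\mu(\nu)=(\varphi\cdot\psi)\Phi(\nu\otimes\mu)+(\psi\cdot\varphi)\Psi(\nu\otimes\mu).
\]
The endomorphisms of $S$ which kill $M_2$ and $M_1$ have square-zero kernels. They make $G(S)$ a double module over $B=G(k\oplus M_0)$. The modules $X$, $Y$ and $Z$ consist of the linear maps from $M$ to the span of the words which contain the index $1$ but not $2$, the index $2$ but not $1$, and both indices, respectively. Since terms of order $2$ repeat an index, \eqref{first order} shows that the bracket of $G(S)$ and that of its transpose are both given by $\{-,-\}_\mu$. For the same reason, if $A$ acts on $X$, $Y$ and $Z$ via $\iota_0\in B$, then $u\in I$ acts as $\{\iota_0,-\}_\mu$.

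By Proposition~\ref{Sigma} we have $\{\iota_2,\iota_1\}_\mu=\{\iota_1,\iota_2\}_{\sigma\mu}$. The components in $M_2M_1$ give~(a).

Next, the linearity of $X\to\Ad\Hom_k(Y,Z)$ and \eqref{first order} yield
\[
\{\{\iota_0,\iota_1\}_\mu,\iota_2\}_\nu=\sum\{\iota_0,\{\iota_1,\iota_2\}_\beta\}_\alpha+\sum\{\iota_1,\{\iota_0,\iota_2\}_{\alpha'}\}_{\beta'},
\]
where $\Phi(\nu\otimes\mu)=\sum\alpha\otimes\beta$ and $\Psi(\nu\otimes\mu)=\sum\beta'\otimes\alpha'$. Evaluate at $\lambda\in M$ and take the component in $M_0M_1M_2$. The left-hand side gives $\tau_{23}\Phi_{13}\Phi_{12}(\lambda\otimes\nu\otimes\mu)$, and the first sum gives $\Phi_{23}\Phi_{12}\Phi_{23}(\lambda\otimes\nu\otimes\mu)$. The second sum contributes nothing, since the index $1$ is at an end of each of its words. This proves~(c).

For (b), take instead $B=F_1$ and the left modules $X=Y=A$ and $Z=A\otimes M\otimes A$. The $A$-linear map $f\colon X\to\Ad\Hom_k(Y,Z)$ with $f(1)(\nu)(y)=1\otimes\nu\otimes y$ is given by $f(x)(\nu)(y)=\delta(x)(\nu)\,y$. By Proposition~\ref{Sigma} we have $f'(u)=uf'(1)$. Evaluating this at $\nu$ and then at $1\in X$, we find
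\[
1\otimes\sigma\nu\otimes u=\sum a\,\delta(a')(\sigma\beta)\qquad\text{if}\qquad\delta(u)(\nu)=\sum a\otimes\beta\otimes a'.
\]
For $u\in I$, the right-hand side is congruent modulo order $2$ to
\[
(\sigma_2\Phi+\Phi\sigma_1\Psi)(\nu\otimes\mu)\otimes1+1\otimes\Psi\sigma_1\Psi(\nu\otimes\mu),
\]
while the left-hand side is congruent to $1\otimes\sigma_1(\nu\otimes\mu)$.
\end{proof}

We need the following consequence of the description of finite-dimensional solutions of the pentagon equation by Hopf modules. It is due to Baaj and Skandalis~\cite{BS} in the unitary case, and was extended to arbitrary fields by Davydov.

\begin{theorem}[Section~5 of~\cite{Davydov}]\label{Pentagon}
Let $M\neq0$ be a finite-dimensional vector space, and let $W$ be an automorphism of $M\otimes M$ such that $W_{12}W_{13}W_{23}=W_{23}W_{12}$. Then there is a vector $e\neq0$ with $W(e\otimes\nu)=e\otimes\nu$ for all $\nu\in M$.\noproof
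\end{theorem}

\begin{proposition}\label{Dimension}
If $M\neq0$, then $\dim M=1$, $\Phi=1$ and $\Psi=-1$.
\end{proposition}
\begin{proof}
Put $s=-\sigma$. By (a), the equalities (b) become
\[
\Phi s_1\Phi=s_2\Phi s_2,\qquad \Phi^{-1}=(s\otimes s)\Phi(s\otimes s).
\]
In particular, $W=\tau\Phi$ is invertible. Moving the flips to the left turns (c) into $W_{12}W_{13}W_{23}=W_{23}W_{12}$. So there is an $e\neq0$ such that $\Phi(e\otimes\nu)=\nu\otimes e$ for all $\nu$. Writing $e'=se$, the formula for $\Phi^{-1}$ gives $\Phi(\nu\otimes e')=e'\otimes\nu$.

Now apply $\Phi s_1\Phi=s_2\Phi s_2$ to $\nu\otimes e'$. We get $\nu\otimes e=s_2\Phi(\nu\otimes e)$, so that $\Phi(\nu\otimes e)=\nu\otimes e'$. For $\nu=e$ this shows that $e'=e$. Hence
\[
e\otimes\nu=\Phi(\nu\otimes e)=\nu\otimes e
\]
for all $\nu$, which forces $M=ke$. It follows that $\Phi=1$ and $s=1$, and so $\Psi=-1$.
\end{proof}

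\section{Additive or multiplicative}\label{Dichotomy}

If $M=0$, then $I=0$ by Theorem~\ref{Magnus}, and all $k$-linear representations are trivial. We now suppose that $M\neq0$. By Theorem~\ref{Magnus}, Lemma~\ref{Free} and Proposition~\ref{Dimension}, the algebra $A$ embeds into $k[[x]]$. So it is a commutative domain.

\begin{proposition}\label{Hopf}
The algebra $A$ has a Hopf algebra structure for which each $w^*\colon A\to A^{*n}$ is a morphism of coalgebras. For commutative $S$, the algebra $G(S)$ is abelian, and its addition is the group law of $\Spec A$.
\end{proposition}
\begin{proof}
Given $k$-algebras $S$ and $S'$, view $N=S\otimes S'$ as a bimodule over $S\times S'$, with $S$ acting on the left and $S'$ on the right. Then $G(S)\times G(S')$ acts on $\Ad N\cong N$. This action commutes with all bimodule endomorphisms of $N$, so it is given by elements of $S\otimes S'^{\op}$. By adjunction we obtain a natural morphism in $\V$
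\[
\ad\colon G(S)\times G(S')\to G(S\otimes S'^{\op}).
\]
By \eqref{first order}, its restrictions to the two factors induce the maps $\Phi=1$ and $\Psi=-1$ on $M$. Proposition~\ref{Rigid} now shows that
\begin{equation}\label{left}
\ad(-,0)\colon G(S)\to G(S)\quad\text{is the identity,}
\end{equation}
and that $\kappa=\ad(0,-)\colon G(S)\to G(S^{\op})$ satisfies $\kappa\kappa=1$. Hence
\[
\Delta\colon G(S)\times G(S')\to G(S\otimes S')\colon(g,g')\mapsto\ad(g,\kappa g')
\]
is a natural morphism in $\V$ with $\Delta(g,0)=g\otimes1$ and $\Delta(0,g')=1\otimes g'$. By naturality it has the form $\Delta(g,g')=(g\otimes g')\circ\Delta_A$ for some $\Delta_A\colon A\to A\otimes A$.

When $S$ is commutative, composing $\Delta$ with the multiplication of $S$ gives a morphism $G(S)\times G(S)\to G(S)$ for which $0$ is a unit. It is necessarily $(g,g')\mapsto p(g,0,g')$, and by the Eckmann--Hilton argument it makes $G(S)$ an abelian object. So $\Spec A$ is a commutative group scheme with comultiplication $\Delta_A$.

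Finally, $\Delta$ commutes with the term $w$. Applied to the $n$ inclusions $A\to A^{*n}$ in both arguments, this says that $(w^*\otimes w^*)\circ\Delta_A=\Delta_{A^{*n}}\circ w^*$, where $\Delta_{A^{*n}}$ is the algebra morphism extending the comultiplications of the factors.
\end{proof}

\begin{proposition}\label{Curve}
The group scheme $\Spec A$ is $\Ga$ or $\Gm$.
\end{proposition}
\begin{proof}
View a left $A$-module $N$ as a bimodule over $A\times k$. The fibre of $G((A\times k)\ltimes N)\to G(A\times k)$ over $(1_A,0)$ is the space of derivations $A\to N$, which is $\Hom_A(I,N)$. By~\eqref{retract}, it is a natural retract of $(\Ad N)^m\cong\Hom_A(A^m,N)$. So $I$ is a finitely generated ideal.

Choose a finitely generated Hopf subalgebra $A_0$ which contains generators of~$I$. Then $\Spec A\to\Spec A_0$ has trivial kernel, so it is a closed immersion~\cite[3.3 and 15.3]{Waterhouse}, and $A=A_0$. Thus $\Spec A$ is a reduced, connected affine algebraic group of dimension $\dim M=1$. Over an algebraically closed field, the only such groups are $\Ga$ and $\Gm$~\cite[Theorem~10.9]{Borel}.
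\end{proof}

\subsection{The three types}\label{Types}
We say that $\V$ is of \defn{trivial type} over $k$ when $M=0$. The other two cases are as follows.

\defn{Lie type}: $A=k[x]$ with $x$ primitive. For each $w\in F_n$, the element $\pi(w)=w^*(x)$ of $k\langle x_1,\dots,x_n\rangle$ is primitive. So it is a Lie polynomial, or a restricted Lie polynomial in positive characteristic. We have $G(S)=S$, where $w$ operates as $\pi(w)$.

\defn{Group type}: $A=k[t^{\pm1}]$ with $t$ group-like. Write $\Gamma_n$ for the free group of rank~$n$. The element $\pi(w)=w^*(t)$ of $k[\Gamma_n]$ is group-like, so it belongs to $\Gamma_n$. We have $G(S)=S^\times$, where $w$ operates as the word $\pi(w)$.

In both cases $\pi$ commutes with substitution. So it makes every (restricted) Lie algebra over $k$, respectively every group, into an algebra of $\V$. This functor has a left adjoint $L$, respectively $\Gamma$. Comparing right adjoints, we see that $k\otimes_RU(B)$ is the (restricted) enveloping algebra of $L(B)$, respectively the group algebra $k[\Gamma(B)]$.

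The \emph{Fox derivative}~\cite{Fox} of a word or polynomial $f$ with respect to a variable $y$ is the coefficient $\partial f/\partial y$ of $y-1$ in $f-1$, respectively of $y$ in $f$, when the augmentation ideal is viewed as a free left module.

\begin{lemma}\label{Fox}
If $w(\bar x,0)=0$, then the image of $\partial w$ in $A^{*n}$ is $\partial\pi(w)/\partial y$, evaluated at $y=1$ in group type and at $y=0$ in Lie type. In particular, in Lie type some $\pi(w)$ has a non-zero coefficient at $xy$.
\end{lemma}
\begin{proof}
Let $S=A^{*n}$, and view $N=S$ as a bimodule over $S\times k$. By~\eqref{left}, $\partial w$ acts on $\Ad N\cong N$ by left multiplication. On the other hand, $(S\times k)\ltimes N$ is an algebra of triangular matrices, on which $w$ operates as $\pi(w)$. The corner entry is given by the Fox derivative. The last claim holds because the derivatives span $A$, by Lemma~\ref{Derivative}.
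\end{proof}

We now return to the original meaning of $A$, $I$ and $M$. Over the integers, group type is a global property.

\begin{proposition}\label{Integral}
Suppose that $R$ is a quotient of $\Z$, and that $\V$ is of group type over some $k$. Then $R=\Z$ and $U(B)\cong\Z[\Gamma(B)]$, naturally in $B$. Under this isomorphism, derivatives are Fox derivatives.
\end{proposition}
\begin{proof}
All groups are algebras of $\V$. Abelian groups are abelian objects, with their own addition, so that $R=\Z$. For any ring $S$, the group extension $S\rtimes S^\times\to S^\times$ is a representation in $\V$, on which derivatives act by left multiplication with Fox derivatives. This defines a morphism of $\V$-schemes $j\colon S^\times\to G(S)$, represented by some $q\colon A\to\Z[t^{\pm1}]$. It suffices to prove that $q$ is bijective.

We first show that the induced map $M\to\Z$ is onto. If not, it vanishes modulo a prime $\ell$. By Proposition~\ref{Rigid}, $j$ is then zero on $\overline{\mathbb F}_\ell$-algebras. For $S=\overline{\mathbb F}_\ell[t^{\pm1}]$, the representation $S\rtimes\langle t\rangle$ is therefore isomorphic to $S\times\langle t\rangle$. The projection to $S$ is additive on the cyclic group generated by $\gamma=(1,t)$, so it kills $\gamma^\ell$. But $\gamma^\ell=(1+t+\dots+t^{\ell-1},t^\ell)$ is not in the zero section, a contradiction.

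Now $M$ is finitely generated, and $\dim M/\ell M\leq1$ for all $\ell$ by Proposition~\ref{Dimension}. So $M\to\Z$ is bijective. Then $q$ is bijective on associated graded rings, because these are generated in degree one and the target is a polynomial ring. By Theorem~\ref{Magnus}, $q$ is injective.

Over any algebraically closed field $k'$, the map $j$ induces a non-trivial morphism of algebraic groups from $\Gm$ to $\Spec(k'\otimes A)$. So $\V$ is of group type over $k'$, say with words $\pi'(w)$, and $j(t)=t^e$ for some $e\neq0$. For $w=p(x,0,y)$ we get $\pi(w)^e=\pi'(w)(x^e,y^e)$ in $\Gamma_2$. The word $\pi(w)$ has exponent sum $1$ in each letter, so it is conjugate to some $x^{a_1}y^{b_1}\cdots x^{a_r}y^{b_r}$ with non-zero exponents and $\sum a_i=1$. Comparing cyclically reduced forms, we see that $e$ divides each $a_i$. Hence $e=\pm1$, and $k'\otimes q$ is bijective. As this holds for all $k'$, the cokernel of $q$ is both torsion and torsion-free.
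\end{proof}

\section{What about identities?}\label{Identities}

Representations only see the derivatives of the identities of $\V$. In this section we show that on nilpotent algebras this is enough. We assume that $\V$ has a loop operation.

\subsection{Nilpotent algebras}
A term is \defn{absorbing} when it vanishes as soon as one of its variables is $0$. Let $\V_d$ be the subvariety in which all absorbing terms in more than $d$ variables vanish. An algebra is \defn{nilpotent} when it lies in some $\V_d$. For groups and for algebras over a field this is the usual notion. In general it is nilpotency with respect to higher commutators~\cite{AM,HVdL}, which for loops is called \emph{supernilpotency}~\cite{SV}.

For a term $u$, put $D_iu=u/(u|_{x_i=0})$. This term vanishes when $x_i=0$, and it equals $u$ if $u$ already does. If $u$ vanishes when another variable is $0$, then so does $D_iu$.

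\begin{lemma}\label{Calculus}
\begin{enumerate}
\item An identity holds in $\V_d$ as soon as it holds there whenever at most $d$ of its variables are non-zero.
\item If $w(x_1,\dots,x_{d-1},0)=0$ and $\partial w=0$, then $D_1\cdots D_{d-1}w=r(\bar x,y,y)$ for an absorbing term $r$ in $d+1$ variables.
\item If $M=0$, then every nilpotent algebra is abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write the identity as $u(x_1,\dots,x_n)=0$, with $n>d$. By induction on $n$, each $u|_{x_i=0}$ vanishes in $\V_d$. So there $u$ equals the absorbing term $D_1\cdots D_nu$, which is zero.

(2) Apply $D_1\cdots D_{d-1}$ to the term $r$ of Lemma~\ref{Derivative}.

(3) By Theorem~\ref{Magnus}, $I(F_n)=0$ for all $n$. So an absorbing term in $d\geq2$ variables has derivative zero, and it vanishes in $\V_d$ by (2). Hence $\V_d=\V_1$ for all $d\geq1$. By (1), every operation is a homomorphism of loops in $\V_1$, so its algebras are abelian.
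\end{proof}

\begin{lemma}\label{Loop word}
In group type, $\pi(x\cdot y)$ is $xy$ or $yx$. In Lie type, it is $x+y$.
\end{lemma}
\begin{proof}
Put $f=\pi(x\cdot y)$. Applying the chain rule to $(x\cdot y)/y=x$ and $x\backslash(x\cdot y)=y$, we find that both Fox derivatives of $f$ are left invertible. In $k\langle x,y\rangle$ they are therefore constants, so that $f$ is linear. In $\Z[\Gamma_2]$ they are elements of $\pm\Gamma_2$, since $\Gamma_2$ is orderable~\cite{Higman}. The Fox derivative of a reduced word has one term for each occurrence of the letter, without cancellation. So each letter occurs once in~$f$. In both cases, the unit laws finish the proof.
\end{proof}

\subsection{Two situations}\label{Situations}
We now suppose that one of the following holds.

(G) \emph{The ring $R$ is a quotient of $\Z$, and $\V$ is of group type over some field.} Replacing $t$ by $t^{-1}$ if necessary, we have $\pi(x\cdot y)=xy$. So $\pi\colon F_n\to\Gamma_n$ is onto. The term $c(x,y)=(x\cdot y)/(y\cdot x)$ is absorbing, satisfies $c(x,x)=0$, and is sent to the group commutator. We put $E_n=\Gamma_n$, with lower central series $(E_n^d)_d$.

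(L) \emph{The ring $R$ is an infinite field $\K$ of characteristic different from $2$, and $M\neq0$.} Let $k$ be the algebraic closure of $\K$. Group type would make $\Z$ a $\K$-vector space, so $\V$ is of Lie type. Choose unary terms $u_\lambda$ which act on abelian objects as $\lambda\in\K$. Since $G(k)$ is abelian, the polynomial $\pi(u_\lambda)$ is invertible under composition for $\lambda\neq0$, hence linear. By Proposition~\ref{Sigma} it is $\lambda x$. As $\K$ is infinite, $kx$ is the common eigenspace of the $u_\lambda^*$ for the eigenvalues $\lambda$. So it is defined over $\K$, and we may take $x\in A$. Then $U(F_n)=\K\langle x_1,\dots,x_n\rangle$.

Let $E_n$ consist of the primitive elements of this algebra, and $E_n^d$ of those without terms of degree less than $d$. By Lemma~\ref{Loop word}, the image of $\pi\colon F_n\to E_n$ is a vector subspace. It is stable under rescaling each variable, hence multigraded. By Lemma~\ref{Fox} there is thus a term $c$ with $\pi(c)=[x,y]$, and after applying $D_1D_2$ we may assume that $c$ is absorbing. In particular, $\pi(F_n)$ contains the free Lie algebra.

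In both situations, $E_n/E_n^{d+1}$ is an algebra of $\V_d$. Write $F_{n,d}$ for the free $\V_d$-algebra on $x_1,\dots,x_n$.

\begin{proposition}\label{Nilpotent}
In situation {\rm (G)} or {\rm (L)}, the morphism $F_{n,d}\to E_n/E_n^{d+1}$ induced by $\pi$ is injective. Its image is the free nilpotent group, respectively Lie algebra, of class $d$.
\end{proposition}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial.

\emph{Step 1: the kernel of $F_{n,d}\to F_{n,d-1}$.} Let $t$ be an absorbing term in $d$ variables, $z$ one of its values, and $\omega$ any term. By Lemma~\ref{Calculus}(1), the identities
\begin{align}
\omega(y_1,\dots,y_i\cdot z,\dots,y_r)&=\omega(y_1,\dots,y_r)\cdot\omega(0,\dots,z,\dots,0),\label{central}\\
t(\dots,y\cdot y',\dots)&=t(\dots,y,\dots)\cdot t(\dots,y',\dots)\label{additive}
\end{align}
hold in $\V_d$. Taking for $\omega$ the loop operation, we see that $z$ lies in the centre of the loop. The products of such values, for all $t$, form a subgroup $Z$ of this centre. By~\eqref{central}, the cosets of $Z$ are the classes of a congruence. Hence $Z$ is the kernel of $F_{n,d}\to F_{n,d-1}$.

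The same description applies at the lower levels. Moreover, in $\V_1$ each term is a product of unary terms in its variables, by Lemma~\ref{Calculus}(1). So each element of $F_{n,d}$ is a product of unary terms in the generators and of values of absorbing terms in at least two variables. The latter are killed when substituted into $t$. By~\eqref{additive}, the group $Z$ is therefore generated by the elements $t(x_{i_1},\dots,x_{i_d})$, where $t$ ranges over the abelian group $P\subseteq F_{d,d}$ of absorbing terms in $d$ variables.

\emph{Step 2: the group $P$.} Let $\Lie(d)$ be the multilinear part of the free Lie ring, respectively $\K$-algebra, on $d$ generators. Taking the leading part of $\pi(t)$ defines an $S_d$-equivariant homomorphism $P\to\Lie(d)$. It is onto, since it sends the monomials built from $c$ to the corresponding Lie monomials.

Suppose that $t(\bar x,y)$ is in its kernel, so that $\pi(t)\in E_d^{d+1}$. By Proposition~\ref{Integral} or Lemma~\ref{Fox}, we have $\partial t\in I(F_{d-1})^d$. This ideal is spanned over $R$ by the derivatives of the terms
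\[
c(a_1,c(a_2,\dots,c(a_e,y)\dots)),\qquad a_i\in F_{d-1},\quad e\geq d.
\]
Indeed, in (G) these derivatives are the products $(\pi(a_1)-1)\cdots(\pi(a_e)-1)$, and in (L) they include all monomials of degree at least $d$. All these terms vanish in $\V_d$. So there is a term $t'$ which vanishes in $\V_d$ and at $y=0$, and satisfies $\partial(t/t')=0$. In $\V_d$ we then have $t=D_1\cdots D_{d-1}(t/t')$, which is zero by Lemma~\ref{Calculus}(2). Thus $P\cong\Lie(d)$.

\emph{Step 3.} By Steps 1 and 2, the group $Z$ is a quotient of
\[
Q=\bigl(\Lie(d)\otimes_\Z(\Z^n)^{\otimes d}\bigr)_{S_d}.
\]
This is the degree $d$ part of the free algebra on $n$ generators for anticommutativity and the Jacobi identity. The composite $Q\to Z\to E_n^d/E_n^{d+1}$ is the canonical map onto the degree $d$ part of the free Lie ring or algebra; in (G) we use the Magnus--Witt theorem~\cite[Chapter~5]{MKS}. In (L) this map is injective, because $2$ is invertible. In (G) its kernel is spanned by the monomials containing a bracket $[u,u]$, and these already vanish in $Z$ since $c(x,x)=0$.

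So $\pi$ identifies $Z$ with the degree $d$ part of the free Lie ring or algebra. Injectivity on $F_{n,d}$ now follows from the induction hypothesis. In (G) the image is everything. In (L), the induction hypothesis shows that each element of $F_{n,d}$ is the product of an element of $Z$ with a term whose image is a Lie polynomial. This gives the claim about the image.
\end{proof}

\section{Conclusion and final remarks}\label{Conclusion}

We collect what has been proved, restating the hypotheses.

\begin{theorem}\label{Main}
Let $\V$ be a semi-abelian variety with central scalars $R$, of finite type---for instance, with finitely many operations. Suppose that $\V$ has representable representations. For each morphism from $R$ to an algebraically closed field $k$, exactly one of the following holds.
\begin{enumerate}
\item All $k$-linear representations are trivial.
\item The $k$-linear representations on a vector space $X$ are represented by $\gl(X)$, on which the operations of $\V$ act by fixed Lie polynomials. The $k$-linear representations of an algebra $B$ are those of a Lie algebra $L(B)$. In positive characteristic, ``Lie'' means ``restricted Lie''.
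\item They are represented by $\GL(X)$, on which the operations of $\V$ act by fixed group words. The $k$-linear representations of $B$ are those of a group $\Gamma(B)$.
\end{enumerate}
If {\rm (1)} holds for all $k$, then all representations are trivial. If $R$ is a quotient of $\Z$ and {\rm (3)} holds for one $k$, then the representations of $B$ are precisely the $\Z[\Gamma(B)]$-modules.
\end{theorem}
\begin{proof}
The three cases are the types of~\ref{Types}, as the representing object is $G(\End_k(X))$. If (1) always holds, then the finitely generated module $M$ is zero by Nakayama's lemma, and $I=0$ by Theorem~\ref{Magnus}. The last statement is Proposition~\ref{Integral}.
\end{proof}

\begin{theorem}\label{Identification}
Let $\V$ be as in Theorem~\ref{Main}. Suppose that it is non-abelian, has a loop operation, and is generated by its nilpotent algebras.
\begin{enumerate}
\item If $R$ is an infinite field of characteristic different from $2$, then $\V$ is term equivalent to the variety of Lie algebras over $R$.
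\item If $R$ is a quotient of $\Z$ and $\V$ is of group type over some field, then $\V$ is term equivalent to the variety of groups.
\end{enumerate}
The loop operation becomes the addition, respectively the multiplication.
\end{theorem}
\begin{proof}
By Lemma~\ref{Calculus}(3) we have $M\neq0$, so we are in one of the situations of~\ref{Situations}. By hypothesis, $F_n$ embeds into the product of the $F_{n,d}$. Proposition~\ref{Nilpotent} then shows that $\pi$ is injective. Its image is the free group, or the free Lie algebra, which is a graded subspace of $E_n$. Since $\pi$ commutes with substitution, it is a term equivalence.
\end{proof}

\begin{theorem}\label{Loops}
Let $\V$ be a variety of loops with representable representations. Either all its representations are trivial, or $\V$ contains all groups and the representations of a loop are those of its largest associative quotient.

For a non-abelian variety of loops $\V$ which is generated by nilpotent loops, the following conditions are equivalent:
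\begin{enumerate}
\item[(i)] $\V$ is action representable;
\item[(ii)] $\V$ has representable representations;
\item[(iii)] $\V$ is the variety of groups.
\end{enumerate}
\end{theorem}
\begin{proof}
The scalars form a quotient of $\Z$, and $\V$ is of finite type by Lemma~\ref{Finite}. In Lie type, all basic operations would act linearly by Lemma~\ref{Loop word}, contradicting Lemma~\ref{Fox}. So either $M=0$, or we are in situation (G). In the latter case $\pi(x\cdot y)=xy$, so that $\Gamma(B)$ is the largest associative quotient of $B$, and the first claim follows from Theorem~\ref{Main}. Lemma~\ref{Calculus}(3) and Theorem~\ref{Identification}(2) show that (ii) implies~(iii). The implications from (iii) to (i) and from (i) to (ii) are known.
\end{proof}

\begin{remark}
The same proof applies to algebras with any finite number of loop structures sharing a unit, such as skew braces. In (iii), each multiplication is then the group law or its opposite.
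\end{remark}

\begin{remark}
A variety of algebras with finitely many multilinear operations of arity at least two over an infinite field has central scalars and is of finite type. It is generated by nilpotent algebras, because its free algebras are graded. So away from characteristic $2$, Theorem~\ref{Identification}(1) contains the main result of~\cite{GTVV}, as well as the classification in~\cite{Mancini} over infinite fields. In our statement, however, the vector space structure and the bilinearity of the bracket are conclusions.

Without nilpotent generation, representations do not determine the variety. Boolean rings, for instance, are non-abelian and action representable~\cite{BJK}, while all their representations are zero.
\end{remark}

\subsection{First question}
The hypothesis on scalars excludes Lie superalgebras, crossed modules and restricted Lie algebras. Theorem~\ref{Magnus} and Lemma~\ref{Existence} do not use it. Is there still an additive and a multiplicative case when the scalars are not central?

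\subsection{Second question}
Theorem~\ref{Identification} says nothing about Lie type when $R=\Z$, or when $R$ is a field which is finite or of characteristic $2$. There we have determined the representations over fields, but not the variety. Which varieties generated by nilpotent algebras occur?

\subsection{Third question}
The cartesian problem of~\cite{GV} concerns local algebraic cartesian closedness, which we have not treated. Are groups the only non-abelian variety of loops satisfying that condition? It is conceivable that no nilpotency hypothesis is needed there.

\end{document}
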